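\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,tikz}
\usepackage{algorithm,algorithmic}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\eps}{\varepsilon}

\title{Min-Max Routing from Many Depots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We study how to serve the clients of a network with $k$ vehicles so that the longest tour is as short as possible, when both $k$ and the depots are part of the input. We first give a $4$-approximation for \emph{min-max cycle cover}, where vehicles may start anywhere, improving the ratio $5$ from 2016. We then improve the ratio from $7$ to $5$ when each depot holds a limited number of vehicles, and from $6$ to $4.53$ when depots are uncapacitated. All three results rest on a moat-growing process that stops each cluster once it has paid for one vehicle. Finally, we settle the approximability on trees by giving a polynomial-time approximation scheme for any number of depots and any capacities. Such a scheme was previously known for a constant number of depots. All our algorithms are deterministic.
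\end{abstract}

\section{Introduction}\label{sec:intro}

When a fleet of couriers, inspection drones or patrol robots shares a job, the job ends when the last vehicle returns. A planner therefore wants to minimize the length of the longest tour, called the \emph{makespan}. If all vehicles leave from one depot, a classical approach is to compute a single tour through all clients and cut it into pieces~\cite{FHK}. Large fleets, however, are spread over many depots, and a depot may have room for only a few vehicles.

We consider clients located on the vertices of a graph. Each vertex can host a given number of vehicles, and each vehicle must return to where it started. A small example shows how this differs from having one depot.

\begin{figure}[t]
\centering
\begin{tikzpicture}[v/.style={circle,draw,minimum size=6mm,inner sep=0,fill=black!5}]
\node[v] (a) at (0,0) {$v_1$};
\node[v] (b) at (1.4,0) {$v_2$};
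\node[v] (c) at (2.8,0) {$v_3$};
\node[v] (d) at (7,0) {$v_4$};
\node[v] (e) at (8.4,0) {$v_5$};
\draw[thick] (a) -- node[above]{1} (b) -- node[above]{1} (c)
 -- node[above]{6} (d) -- node[above]{1} (e);
\end{tikzpicture}
\caption{A network with five clients.}
\label{fig:example}
\end{figure}

\begin{example}\label{ex:path}
Two vehicles must serve the clients in Figure~\ref{fig:example}. If they may start anywhere, one serves $\{v_1,v_2,v_3\}$ and the other $\{v_4,v_5\}$. The tours have lengths $4$ and $2$. A single tour has length $18$, so it gives no lower bound on their total length. If one vehicle must start at $v_1$ and the other at $v_3$, the optimal makespan rises from $4$ to $14$.
\end{example}

An algorithm must thus decide which groups of clients to connect, and which depot can serve each group. Earlier algorithms separate the groups by deleting long edges and recombine small groups through matchings~\cite{KS,XLL,YL}. They lose more than the factor $4$ that comes from splitting a tree and doubling its edges. We ask whether this extra loss can be avoided, and whether many depots make the problem harder to approximate when the network is a tree.

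\subsection{Technical Contributions}

Table~\ref{tab:results} summarizes our results. The number of vehicles is part of the input throughout.

\begin{table}[t]
\centering\small
\begin{tabular}{@{}llll@{}}
\toprule
Network & Depots & Previous ratio & Our ratio\\
\midrule
General & free & $5$ \cite{YL} & $4$ (Theorem~\ref{thm:free})\\
 & uncapacitated & $6$ \cite{YL} & $4.53$ (Theorem~\ref{thm:uncap})\\
 & capacitated & $7$ \cite{XLL} & $5$ (Theorem~\ref{thm:cap})\\
\midrule
Tree & free & $2-2/(k+1)$ \cite{NO} & PTAS (Theorem~\ref{thm:ptas})\\
 & (un)capacitated & PTAS for $O(1)$ depots \cite{BP} & PTAS (Theorem~\ref{thm:ptas})\\
\bottomrule
\end{tabular}
\caption{Polynomial-time guarantees for the makespan. Arbitrarily small additive terms in earlier ratios are omitted.}
\label{tab:results}
\end{table}

\paragraph{Covering without depots.}
In Section~\ref{sec:free} we cover any set of clients by trees of length at most $2B$, using no more trees than the minimum number of tours of length at most $B$ that cover it (Proposition~\ref{prop:cover}). We grow moats around the clients and stop a cluster when its moats certify length $B$. Unlike in the usual primal-dual analysis, an optimal solution need not cross every moat. However, a cluster that contains a whole optimal tour can be charged to that tour.

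\paragraph{Serving from depots.}
In Section~\ref{sec:depots} we connect the trees to depots. With capacities, we repeatedly recompute the cover on sets that violate Hall's condition. Without capacities, we lengthen edges that are far from the depots, so that distant trees become short enough to pay for their connection. The same reweighting improves the ratio for min-max tree cover with a common root from $3-2/(k+1)$~\cite{Nag} to $2.55$ (Proposition~\ref{prop:root}).

\paragraph{An approximation scheme on trees.}
In Section~\ref{sec:trees} we give a polynomial-time approximation scheme (PTAS). We describe each vehicle by a constant number of upward paths, each with a prepaid budget for small detours. Budgets of paths with the same upper end can be pooled without loss. This lets a dynamic program forget which depot a vehicle came from. No fully polynomial scheme exists unless $\mathrm{P}=\mathrm{NP}$.

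\subsection{Related Work}

Even et al.~\cite{EGKRS} and Arkin, Hassin and Levin~\cite{AHL} gave $4$-approximations for min-max tree cover, and Khani and Salavatipour~\cite{KS} obtained $3$. Doubling the trees gives ratios $8$ and $6$ for cycle cover. Jorati~\cite{Jor} and Xu, Liang and Lin~\cite{XLL} reached $16/3+\eps$. The latter paper also gave $19/3+\eps$ for uncapacitated depots and $7+\eps$ for capacitated ones. Yu and Liu~\cite{YL} obtained $5$ for cycle cover and $6$ for uncapacitated depots. For fixed $k$, cycle cover admits the ratios $13/3$~\cite{Guo} and $4+\eps$~\cite{FL}; see~\cite{Patrol} for a recent account. With $k$ in the input, no ratio below $3/2$ is possible unless $\mathrm{P}=\mathrm{NP}$~\cite{YL2}.

On trees with one depot, Hosseini, Narang and W\k{a}s~\cite{HNW} study the optimal makespan as the \emph{minimax share}. They prove NP-hardness for unit lengths and give an exact algorithm for fixed $k$ that combines cost profiles of subtrees. Becker and Paul~\cite{BP} give a PTAS for one depot and extend it to constantly many. Our scheme follows their outline of reassigning small pieces of the tree and then counting rounded partial routes. The pooled budgets are what removes the dependence on the number of depots.

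We use several other known tools. Moat growing is due to Agrawal, Klein and Ravi~\cite{AKR} and Goemans and Williamson~\cite{GW}. In the prize-collecting algorithm of~\cite{GW}, a cluster stops when it exhausts the sum of its prizes; our threshold is the same for all clusters. Tree splitting is taken from~\cite{EGKRS}, and assignment rounding from~\cite{LST}. Das, Jain and Kumar~\cite{DJK} used recomputation on Hall violators for rooted tree cover.

\section{Our Model}\label{sec:model}

An \emph{instance} is a tuple $I=\langle G,\ell,X,b,k\rangle$. Here $G=(V,E)$ is a connected graph with $N$ vertices and positive integer edge lengths $\ell$, and $X\subseteq V$ is a nonempty set of \emph{clients}. There are $k$ vehicles, and we may assume $k\le |X|$. Each vertex has a \emph{capacity} $b(v)\in\{0,\dots,k\}$, and some capacity is positive. We write $d$ for shortest-path distance. A \emph{tour} is a closed walk, possibly consisting of one vertex.

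\begin{definition}[Solution]
A solution consists of at most $k$ tours that together visit all clients. Each tour has a designated vertex, its \emph{depot}, and each $v$ is the depot of at most $b(v)$ tours. The \emph{makespan} is the largest tour length, and $\OPT$ is its minimum over all solutions.
\end{definition}

Depots are \emph{free} if $b(v)=k$ for all $v$; this is min-max cycle cover. They are \emph{uncapacitated} if $b(v)\in\{0,k\}$ for all $v$, and \emph{capacitated} in general. Taking $\sum_v b(v)=k$ fixes the depot of every vehicle.

\paragraph{Guessing the Makespan.}
An \emph{$\alpha$-test} takes an integer $B\ge1$ and either fails or returns a solution of makespan at most $\alpha B$. It must not fail when $B\ge\OPT$. A polynomial-time $\alpha$-test gives an $\alpha$-approximation. Indeed, the case $\OPT=0$ is immediate to recognize and solve. Otherwise $\OPT$ is an integer in $[1,2\ell(E)]$. Treating $0$ as a failure, binary search finds a successful $B$ for which $B-1$ fails, and then $B\le\OPT$.

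\paragraph{Splitting and Rounding.}
We record two standard tools.

\begin{lemma}[\cite{EGKRS}]\label{lem:split}
Let $T$ be a tree of total length $W$ whose edges have length at most $B$.
\begin{itemize}
\item[a.] If $W\ge B$, then $T$ is the union of two edge-disjoint subtrees, one of which has length in $[B,2B)$.
\item[b.] $T$ is the union of at most $\max\{1,W/B\}$ subtrees of length at most $2B$.
\end{itemize}
These subtrees can be found in polynomial time.
\end{lemma}

\begin{proof}
For \emph{a}, root $T$ and take a deepest vertex $v$ whose subtree has length at least $B$. Each branch at $v$, consisting of a child edge and everything below it, has length less than $2B$. If some branch has length at least $B$, cut it off. Otherwise collect branches until their total length first reaches $B$, and cut these off. The vertex $v$ belongs to both parts.

For \emph{b}, apply \emph{a} as long as the remaining tree is longer than $2B$. If $j\ge1$ cuts are made, then $W>(j-1)B+2B$. Hence the number of pieces is $j+1<W/B$.
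\end{proof}

\begin{lemma}[\cite{LST}]\label{lem:round}
Suppose that each job $J$ has size $p_J\in(0,P]$, and that numbers $z_{iJ}\ge0$ satisfy $\sum_i z_{iJ}=p_J$. In polynomial time one can assign each job $J$ to an index $i$ with $z_{iJ}>0$, so that each $i$ receives total size at most $\sum_J z_{iJ}+P$.
\end{lemma}

\section{Covering Clients Without Depots}\label{sec:free}

In this section we work in an arbitrary finite metric space $(Y,d)$ with rational distances. Fix a rational $B>0$, and let $\tau_B(Y)$ be the minimum number of tours of length at most $B$ that cover $Y$. When $Y$ is a subset of a graph, tours in the graph can be shortcut to tours in $Y$.

\paragraph{Algorithm Overview.}
Algorithm~\ref{alg:moats} maintains a partition of $Y$ into \emph{clusters} and a spanning tree $T_S$ of each cluster $S$. Every set that has ever been a cluster has a \emph{moat} of width $y_S\ge0$; for other sets $y_S=0$. Define the \emph{charge} of a set and the \emph{radius} of a point by
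\[
D(S)=2\sum_{S'\subseteq S}y_{S'},
\qquad
\rho(v)=\sum_{S\ni v}y_S.
\]
A current cluster is \emph{active} if $D(S)<B$. The moats of active clusters grow at unit speed, and an active cluster merges with any cluster that it touches.

\begin{algorithm}[t]
\caption{GrowMoats$(Y,d,B)$}\label{alg:moats}
\begin{algorithmic}[1]
\STATE start with singleton clusters and $y=0$
\WHILE{some cluster is active}
\IF{there are an active cluster $S$, another cluster $S'$, and $v\in S$, $w\in S'$ with $\rho(v)+\rho(w)=d(v,w)$}
\STATE replace $S$ and $S'$ by $S\cup S'$, with tree $T_S\cup T_{S'}\cup\{vw\}$
\ELSE
\STATE increase $y_S$ for all active $S$ at unit speed, until the condition in line 3 holds or some cluster becomes inactive
\ENDIF
\ENDWHILE
\RETURN the clusters and their trees
\end{algorithmic}
\end{algorithm}

There are $O(|Y|)$ merges and deactivations. While $v$ and $w$ lie in different clusters, the moats separating them have total width $\rho(v)+\rho(w)$. Once they share a cluster, that total stops changing. Hence throughout the algorithm
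\begin{equation}\label{eq:pack}
\sum_{S:\,|S\cap\{v,w\}|=1}y_S\le d(v,w)
\qquad\text{for all }v,w\in Y.
\end{equation}

We first show that the charge of a cluster pays for its tree.

\begin{lemma}\label{lem:primal}
Every final cluster $S$ satisfies $\max\{B,d(T_S)\}\le D(S)$, and every edge of $T_S$ has length at most $B$.
\end{lemma}

\begin{proof}
Let $t$ be the total growth time so far. Charges add at a merge, so a union is active only if both parts were active. Thus points in active clusters have radius $t$, and all points have radius at most $t$. We claim that
\[
D(S)=d(T_S)+2t \ \text{ for active }S,
\qquad
D(S)\ge d(T_S) \ \text{ for every cluster }S.
\]
Both statements hold initially and are preserved by growth.

Suppose that an active $S$ merges with $S'$ through $vw$. Then $d(v,w)\le2t$, so the new tree has length at most
\[
(D(S)-2t)+D(S')+2t=D(S\cup S').
\]
If $S'$ is also active, then $d(v,w)=2t$ and $d(T_{S'})=D(S')-2t$. In that case the new tree has length exactly $D(S\cup S')-2t$. This proves the claim. Moreover, $d(v,w)\le2t\le D(S)<B$. Finally, a final cluster is inactive, so its charge is at least $B$.
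\end{proof}

The proof also shows that each event time has the form $d(v,w)/2$, or $(B-d(T_S))/2$, or $d(v,w)$ minus an earlier event time. After scaling the data to integers, all these times are half-integers in $[0,B/2]$. The algorithm therefore runs in polynomial time.

The next lemma is the reason for stopping at charge $B$.

\begin{lemma}\label{lem:dual}
The charges of the final clusters sum to at most $B\,\tau_B(Y)$.
\end{lemma}

\begin{proof}
The sum in question is $2\sum_S y_S$. The sets with $y_S>0$ form a laminar family. Let $\mathcal U$ be its maximal members. They are disjoint, and $2\sum_Sy_S=\sum_{U\in\mathcal U}D(U)$. Each $U\in\mathcal U$ grew only while its charge was below $B$, and no subset of $U$ grew afterwards. Hence $D(U)\le B$.

Fix $\tau_B(Y)$ tours of length at most $B$ that cover $Y$. Call a tour \emph{enclosed} if all its points lie in one member of $\mathcal U$, and call that member \emph{full}. Let $p$ be the number of enclosed tours. There are at most $p$ full sets, so their charges sum to at most $pB$.

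Let $\mathcal M$ consist of the sets $S$ with $y_S>0$ that lie in a non-full member of $\mathcal U$. Consider $S\in\mathcal M$ with $S\subseteq U\in\mathcal U$, and take a tour that visits a point of $S$. It is not contained in $U$, because $U$ is not full. It is not contained in another member of $\mathcal U$, because it meets $U$. So this tour is not enclosed, and it crosses the boundary of $S$ at least twice. Summing~\eqref{eq:pack} over the steps of all tours that are not enclosed gives
\[
2\sum_{S\in\mathcal M}y_S\le(\tau_B(Y)-p)B.
\]
The left side is the total charge of the non-full sets. Adding the two bounds proves the lemma.
\end{proof}

\begin{proposition}\label{prop:cover}
In polynomial time one can cover $Y$ by at most $\tau_B(Y)$ trees, each of length at most $2B$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:split}b to the tree of each final cluster $S$. By Lemma~\ref{lem:primal}, this gives at most $\max\{1,d(T_S)/B\}\le D(S)/B$ pieces. By Lemma~\ref{lem:dual}, there are at most $\tau_B(Y)$ pieces in total.
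\end{proof}

\begin{example}[Continuation of Example~\ref{ex:path}]
Let $B=4$. At time $1/2$ the clusters $\{v_1,v_2,v_3\}$ and $\{v_4,v_5\}$ form, with charges $3$ and $2$. They stop at times $1$ and $3/2$, before their moats meet. Each receives one vehicle, and the long edge is not used.
\end{example}

\begin{theorem}\label{thm:free}
Min-max cycle cover admits a polynomial-time $4$-approximation.
\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop:cover} to $X$, and fail if it gives more than $k$ trees. Otherwise double each tree into a tour of length at most $4B$. If $B\ge\OPT$, then $\tau_B(X)\le k$, so this is a $4$-test.
\end{proof}

\section{Serving Clients from Depots}\label{sec:depots}

We now connect the tours to depots. We first allow arbitrary capacities, and then obtain a better ratio for uncapacitated depots.

\subsection{Capacitated Depots}

\begin{theorem}\label{thm:cap}
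Given an instance with arbitrary capacities, a solution of makespan at most $5\,\OPT$ can be computed in polynomial time.
\end{theorem}

\begin{proof}
We give a $5$-test. Call a nonempty set of clients a \emph{bundle} if we have a tour of length at most $4B$ through it. By Proposition~\ref{prop:cover}, we can partition any nonempty $Y\subseteq X$ into at most $\tau_B(Y)$ bundles. Start with such a partition of $X$, and fail if it has more than $k$ parts.

Say that a vertex is \emph{near} a bundle if it is within distance $B/2$ of one of its clients. Using maximum flow, try to assign every bundle to a near vertex so that each $v$ receives at most $b(v)$ bundles. If this succeeds, add to each tour a round trip to its assigned vertex. The resulting solution has makespan at most $5B$.

Otherwise a minimum cut gives a family $\mathcal S$ of bundles whose set $\Gamma$ of near vertices satisfies $b(\Gamma)<|\mathcal S|$. Partition $Y=\bigcup\mathcal S$ afresh. If this gives fewer than $|\mathcal S|$ bundles, replace $\mathcal S$ by them and try the assignment again. If not, fail. The number of bundles decreases with each replacement, so there are at most $k$ rounds.

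Suppose that $B\ge\OPT$. Then $\tau_B(X)\le k$, so the first step does not fail. In any later step, an optimal tour that visits a client in $Y$ has its depot within distance $B/2$ of that client. This depot belongs to $\Gamma$, so there are at most $b(\Gamma)$ such tours. They cover $Y$, which gives $\tau_B(Y)\le b(\Gamma)<|\mathcal S|$. Hence the test never fails.
\end{proof}

\subsection{Uncapacitated Depots}

Without capacities, each tree can use its nearest depot. Only trees that are far from all depots have an expensive connection, and an optimal tour cannot spend its whole length that far away.

\begin{theorem}\label{thm:uncap}
Given an instance with uncapacitated depots, a solution of makespan at most $4.53\,\OPT$ can be computed in polynomial time.
\end{theorem}

\begin{proof}
Let $\beta=4.53$ and $R=\{v:b(v)=k\}$. Fail if some client is farther than $B/2$ from $R$. Define
\[
h(v)=\min\Bigl\{\frac{d(v,R)}{B},\frac12\Bigr\},\qquad
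\varphi(x)=\frac4{\beta-2x},\qquad
\ell'(vw)=\ell(vw)\,\varphi\bigl(\min\{h(v),h(w)\}\bigr).
\]
Apply Proposition~\ref{prop:cover} to $X$ with the shortest-path metric of $\ell'$, and fail if it gives more than $k$ trees.

Each tree expands to a connected subgraph $H$ of $G$ that contains a client and has $\ell'(H)\le2B$. Let $xB$ be the distance from $H$ to $R$ under $\ell$, so $x\le1/2$. Since $\varphi$ is increasing on $[0,1/2]$, we have
\[
\ell(H)\le \frac{2B}{\varphi(x)}=\frac{(\beta-2x)B}{2}.
\]
Join $H$ to its nearest depot and double all edges. This gives a tour of length at most $\beta B$.

It remains to show that the test succeeds when $B\ge\OPT$. In that case every client is within $B/2$ of $R$. Follow an optimal tour from its depot. A vertex reached after length $sB$ has $h$-value at most $g(s)=\min\{s,1-s\}$. Suppose an edge $vw$ is traversed between positions $sB$ and $s'B$. By concavity of $g$,
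\[
\min\{h(v),h(w)\}\le\min\{g(s),g(s')\}\le g(\sigma)
\qquad\text{for all }\sigma\in[s,s'].
\]
Thus the $\ell'$-length of the tour is at most
\[
B\int_0^1\varphi(g(\sigma))\,d\sigma=4B\ln\frac{\beta}{\beta-1}<B,
\]
because $4.53/3.53<1.284<e^{1/4}$. So $k$ tours of $\ell'$-length at most $B$ cover $X$, and Proposition~\ref{prop:cover} gives at most $k$ trees.
\end{proof}

The reweighting also applies to \emph{min-max tree cover with a common root}. There one covers all vertices by $k$ trees that contain a given vertex $r$, minimizing the largest tree length. The following bound improves on $3-2/(k+1)$ for every $k\ge4$.

\begin{proposition}\label{prop:root}
Min-max tree cover with a common root admits a polynomial-time $2.55$-approximation.
\end{proposition}

\begin{proof}
We again give a test. Let $\gamma=2.55$ and $h(v)=d(r,v)/B$, and fail if some $h(v)>1$. Define $\ell'$ as above, now with $\varphi(x)=2/(\gamma-x)$. Compute a minimum spanning tree for $\ell'$. Fail if its $\ell'$-length exceeds $kB$ or one of its edges has $\ell'$-length above $B$. Otherwise Lemma~\ref{lem:split}b splits it into at most $k$ trees of $\ell'$-length at most $2B$. A tree at distance $xB$ from $r$ has $\ell$-length at most $(\gamma-x)B$, so joining it to $r$ gives length at most $\gamma B$.

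Suppose that $B$ is at least the optimum. Then $h\le1$. Order the edges of an optimal tree so that every prefix is connected to $r$. If the edges before $e$ have total length $sB$, then $e$ has an endpoint with $h$-value at most $s$. Hence this tree has $\ell'$-length at most
\[
B\int_0^1\varphi(s)\,ds=2B\ln\frac{\gamma}{\gamma-1}<B.
\]
The union of the optimal trees is therefore a connected spanning subgraph of $\ell'$-length at most $kB$, with no edge longer than $B$. A minimum spanning tree satisfies both bounds too, so the test succeeds.
\end{proof}

\section{Computing Near-Optimal Solutions on Trees}\label{sec:trees}

We now show that on trees the number of depots and their capacities are no obstacle to an approximation scheme.

\begin{theorem}\label{thm:ptas}
Given an instance on a tree and $\eps\in(0,1)$, a solution of makespan at most $(1+\eps)\OPT$ can be computed in time $(N/\eps)^{O(1/\eps^6)}$ times a polynomial in the input size.
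\end{theorem}

The problem is NP-hard already for unit lengths and one depot~\cite[Theorem~3.1]{HNW}. There $\OPT$ is an integer smaller than $2N$, so no fully polynomial scheme exists unless $\mathrm{P}=\mathrm{NP}$.

We first treat trees with unit lengths, and reduce to this case at the end. A tour is then described by the subtree that it traverses. We write $|S|$ for the number of edges of a subtree $S$. Fix integers $q\ge3$ and $u\ge1$, and put
\[
L=q^3u,\qquad a=q^2u,\qquad Q=2q^2,\qquad M=q^3+13q^2.
\]
Here $L$ is the target size of a vehicle's subtree, and $u$ is the unit in which we record sizes.

\subsection{The Structure of Solutions}

Root the tree arbitrarily. A vertex counts as its own ancestor and descendant. The \emph{top} of a subtree is its vertex of least depth. An edge is \emph{marked} if the depth of its lower endpoint is divisible by $u$.

\begin{definition}[Frame]
A frame consists of a vertex $t$ whose depth is divisible by $a$, together with between $1$ and $Q$ \emph{legs}. A leg has a starting vertex, which is a descendant of $t$, and a nonnegative integer \emph{credit}. Its \emph{path} runs from its starting vertex to $t$. One leg is distinguished, and its starting vertex is the \emph{depot} of the frame.

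The \emph{body} of the frame is the union of these paths. Its \emph{price} is the number of marked edges in the body plus the sum of the credits.
\end{definition}

A body $K$ is an edge-disjoint union of at most $Q$ upward paths, and every $u$-th edge of an upward path is marked. So if $K$ has $m(K)$ marked edges, then
\begin{equation}\label{eq:marks}
\bigl||K|-u\,m(K)\bigr|\le Qu.
\end{equation}

\begin{definition}[Plan]
A plan consists of frames of price at most $M$ and pairwise edge-disjoint subtrees with between $1$ and $3a$ edges, called \emph{patches}, such that:
\begin{itemize}
\item[a.] each vertex $v$ is the depot of at most $b(v)$ frames;
\item[b.] each client lies in a body or in a patch;
\item[c.] the legs can make nonnegative integer payments so that each patch $J$ receives exactly $|J|$. A leg with credit $c$ pays at most $uc$ in total, and it pays only patches whose top lies on its path.
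\end{itemize}
\end{definition}

Patches may overlap bodies. The next two lemmas translate between plans and solutions.

\begin{lemma}\label{lem:sound}
Given a plan with $p$ frames, one can find in polynomial time $p$ subtrees that cover all clients, contain the respective depots, and have at most $(1+18/q)L$ edges each.
\end{lemma}

\begin{proof}
The payments can be found by maximum flow. Apply Lemma~\ref{lem:round} with the patches as jobs, letting $z_{iJ}$ be the amount paid to $J$ by the legs of frame $i$. Each patch goes to a frame whose body contains its top. So a body together with its assigned patches is a subtree. If the frame has body $K$ and total credit $c$, then by~\eqref{eq:marks} this subtree has at most
\[
|K|+uc+3a\le u(M+Q)+3a=(1+18/q)L
\]
edges.
\end{proof}

\begin{lemma}\label{lem:complete}
Suppose that subtrees $S_1,\dots,S_p$, each with at most $L$ edges, cover all clients and contain depots $r_1,\dots,r_p$ that respect the capacities. Then there is a plan with $p$ frames.
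\end{lemma}

\begin{proof}
We construct preliminary bodies, turn the remaining edges into patches, and then connect and pay for the patches.

\medskip\noindent\textbf{Preliminary bodies.}
Let $t_i$ be the lowest ancestor of the top of $S_i$ that is at least $3a$ edges above it and has depth divisible by $a$. If there is none, let $t_i$ be the root. Extending $S_i$ up to $t_i$ gives a subtree $S_i^+$ with at most $L+4a$ edges.

Call $v\in S_i$ \emph{heavy} if $S_i$ has at least $qu$ edges below $v$. Heavy vertices without a heavy child have disjoint sets of edges below them, so there are at most $L/(qu)=q^2$ of them. Start a leg at each of these vertices, and the distinguished leg at $r_i$. Let $K_i^0\subseteq S_i^+$ be the union of their paths to $t_i$. It contains all heavy vertices and the path from the top of $S_i$ to $t_i$.

Every vertex $v\in S_i$ is within distance $qu$ of $K_i^0$. Indeed, if $v\notin K_i^0$, consider the last vertex outside $K_i^0$ on the path from $v$ upward. It is not heavy, so it is at most $qu-1$ edges above $v$. Let $R_i=E(S_i)\setminus E(K_i^0)$. Then
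\begin{equation}\label{eq:budget}
|K_i^0|+|R_i|\le L+4a.
\end{equation}

\medskip\noindent\textbf{Patches.}
Consider the forest formed by the edges in $F=\bigcup_iR_i$. A component with fewer than $a$ edges becomes a \emph{small} patch. We split every other component into \emph{large} patches with between $a$ and $3a$ edges. To do so, apply Lemma~\ref{lem:split}a with threshold $a$ as long as more than $3a$ edges remain.

Charge each edge of $F$ to one index $i$ whose set $R_i$ contains it. Let $z_{iJ}$ count the edges of patch $J$ charged to $i$. By Lemma~\ref{lem:round}, we can assign each patch $J$ to an $i$ with $E(J)\cap R_i\ne\varnothing$, so that $i$ receives $w_i\le|R_i|+3a$ edges. In particular, $i$ receives at most $(L+3a)/a=q+3$ large patches.

\medskip\noindent\textbf{Connections.}
Let $J$ be assigned to $i$, and let $y$ be its top. Then $y$ is an ancestor of a vertex of $S_i$ and is at most $3a$ edges above that vertex. By the choice of $t_i$, we have $y\in S_i^+$.

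Suppose that $y\notin K_i^0$. Then the edge from $y$ to its parent belongs to $R_i\subseteq F$. So $J$ is not a whole component of $F$, and it must be large. In this case we start another leg at $y$, which adds at most $qu$ edges to the body.

Let $K_i$ be the resulting body. It has at most $q^2+1+(q+3)\le Q$ legs and contains the top of every patch assigned to $i$. By~\eqref{eq:budget} and $q\ge3$,
\[
|K_i|+w_i\le L+7a+(q+3)qu\le L+9a.
\]

\medskip\noindent\textbf{Credits.}
Let each patch assigned to $i$ be paid in full by one leg of frame $i$ whose path contains its top. The credit of a leg is its total payment divided by $u$, rounded up. By~\eqref{eq:marks}, the price of the frame is at most
\[
\frac{|K_i|}{u}+Q+\frac{w_i}{u}+Q\le q^3+9q^2+4q^2=M.
\]
The depots are unchanged. Every vertex of $S_i$ lies in $K_i^0$ or is an endpoint of an edge of $R_i$, so all clients are covered.
\end{proof}

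\subsection{Finding a Plan}

\paragraph{Algorithm Overview.}
We process the tree from the leaves to the root. At a vertex $v$, the part of a frame built so far is described by its upper end, its number of legs, its price so far, and whether it already has a depot. All legs that start at or below $v$ and end at the same ancestor have the same remaining path. We therefore record only the sum of their unspent budgets.

\begin{lemma}\label{lem:dp}
On a tree with $n$ vertices and unit lengths, one can find a plan with the fewest frames, or report that no plan has at most $k$ frames, in time $(qkun)^{O(q^6)}$.
\end{lemma}

\begin{proof}
The path of a leg contains at most $M$ marked edges, so it has fewer than $(M+1)u$ edges. Let $A(v)$ be the set of ancestors of $v$ that have depth divisible by $a$ and are at distance less than $(M+1)u$. Then $|A(v)|=O(q)$.

A \emph{fragment} at $v$ is a tuple $(t,\lambda,\mu,\eta)$. It records an upper end $t\in A(v)$, a number of legs $\lambda\in\{1,\dots,Q\}$, a price $\mu\in\{0,\dots,M\}$, and a number of distinguished legs $\eta\in\{0,1\}$. A \emph{profile} at $v$ consists of:
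\begin{itemize}
\item a multiset of at most $kQ$ fragments;
\item a \emph{pool} $\pi_t\in\{0,\dots,kMu\}$ for each $t\in A(v)$;
\item a \emph{debt} $z\in\{0,\dots,n\}$, the total size of the unpaid patches with top $v$;
\item the number $j\in\{0,\dots,3a\}$ of edges below $v$ in a patch that continues above $v$;
\item the number $p\in\{0,\dots,k\}$ of distinguished legs started so far.
\end{itemize}
At each vertex $v$ we explore all choices in the following steps. We discard a choice if it violates a requirement or leaves the ranges above.
\begin{enumerate}
\item Take one profile passed up by each child, unite their multisets, and add their numbers. At a leaf, take the zero profile.
\item Start any number of legs. A leg with upper end $t\in A(v)$, credit $c$ and flag $\eta$ adds the fragment $(t,1,c,\eta)$, increases $\pi_t$ by $uc$, and increases $p$ by $\eta$. At most $b(v)$ of these legs may have $\eta=1$. Call $v$ \emph{covered} if now $z+j>0$ or some fragment is present.
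\item Any number of times, replace two fragments with the same upper end by one, adding their other three coordinates.
\item Take a total of $z$ out of the pools, and set $z=0$.
\item Require $\eta=1$ for every fragment with upper end $v$. Remove these fragments and the pool $\pi_v$, if present.
\item If $v$ is the root, accept provided that $j=0$ and $v$ is not an uncovered client. Otherwise let $e$ be the edge to its parent. If $e$ is marked, add one to the price of every fragment. Choose whether $e$ lies in a patch; it must if $j>0$ or $v$ is an uncovered client. If it does, increase $j$ by one, and then either continue the patch or end it by setting $(z,j)\leftarrow(j,0)$. Pass the profile to the parent.
\end{enumerate}
We return an accepting run with the smallest $p$.

\medskip\noindent\textbf{From a run to a plan.}
The choices in Step 6 define edge-disjoint patches with at most $3a$ edges. The legs merged into a fragment removed in Step 5 form a frame with exactly one distinguished leg. Every marked edge of its body was counted at least once, so its price is at most $M$. Every fragment is eventually removed, so there are $p$ frames. Step 2 enforces the capacities, and Step 6 enforces coverage.

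Each patch is paid in Step 4 at its top $v$. At that moment every unit in $\pi_t$ comes from a leg that starts at a descendant of $v$ and ends at the ancestor $t$. The path of this leg contains $v$. Attributing each withdrawn unit to the leg that supplied it gives the required payments.

\medskip\noindent\textbf{From a plan to a run.}
Take a plan with at most $k$ frames. Split each patch into its branches at its top, and divide its payments accordingly. Now each patch has just one edge at its top. At each vertex, start the legs that the plan starts there, merge all fragments of the same frame, and pay as the plan does. Since patches are edge-disjoint, at most one of them continues above any vertex, as Step 6 assumes. There are at most $kQ$ legs, with total credit at most $kM$, so all values stay in range. This run accepts, and $p$ is the number of frames.

\medskip\noindent\textbf{Running time.}
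There are $O(q\cdot Q\cdot M)=O(q^6)$ different fragments at a vertex, and hence $(qkun)^{O(q^6)}$ profiles. Step 1 is performed one child at a time. Steps 2--4 are reachability computations on profiles, with an extra counter for the distinguished legs started at $v$ and a bit for coverage. Every step thus takes time polynomial in the number of profiles.
\end{proof}

We can now return to arbitrary edge lengths.

\begin{proof}[Proof of Theorem~\ref{thm:ptas}]
We give a $(1+\eps)$-test. Set $q=\lceil19/\eps\rceil$ and $u=N$. Delete all edges longer than $B/2$, since no tour of length at most $B$ in a tree uses them. Replace each remaining edge $e$ by a path of
\[
\Bigl\lfloor\frac{2\ell(e)(L-u)}{B}\Bigr\rfloor+1
\]
unit edges. The new vertices are not clients and have capacity zero. The resulting forest has at most $NL=q^3N^2$ vertices. Apply Lemma~\ref{lem:dp} to each component. Fail if some component has no plan with at most $k$ frames, or if the plans have more than $k$ frames in total.

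Suppose that $B\ge\OPT$. Each optimal tour traverses a subtree of length at most $B/2$ with fewer than $N$ edges. After subdivision this subtree has at most $(L-u)+N=L$ edges. By Lemma~\ref{lem:complete}, applied in each component, the test does not fail.

If the test does not fail, Lemma~\ref{lem:sound} gives at most $k$ subtrees, each with at most $(1+18/q)L$ edges. Trim each to the smallest subtree containing its original vertices. This keeps its depot and clients and leaves only whole original edges. An original edge $e$ was replaced by at least $2\ell(e)(L-u)/B$ unit edges. So doubling the trimmed subtree gives a tour of length at most
\[
\frac{(1+18/q)L}{L-u}\,B=\frac{1+18/q}{1-q^{-3}}\,B\le\Bigl(1+\frac{19}{q}\Bigr)B\le(1+\eps)B,
\]
where the first inequality uses $q^3\ge q+19$. The running time follows from Lemma~\ref{lem:dp} and $k\le N$.
\end{proof}

\section{Conclusions and Future Work}

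We showed that min-max routing on trees has a PTAS for any number of depots and any capacities. In general graphs we obtained the ratios $4$, $4.53$ and $5$ for free, uncapacitated and capacitated depots. We have not determined the best possible ratio there: for cycle cover it lies between $3/2$ and $4$.

Our factor $4$ comes entirely from splitting trees and doubling their edges. A natural next step is to replace doubling by a matching-based parity correction whose cost can be charged cluster by cluster. Another is to extend the approximation scheme to graphs of bounded treewidth. In such graphs a vehicle can choose among parallel routes, so its small detours can no longer be pooled in the same way.

\end{document}
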